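\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\co}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ug}{\mathfrak g}
\newcommand{\hS}{\widehat S}
\newcommand{\hPi}{\widehat\Pi}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
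\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Companion points and factorization of weights for $\GL_2(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ding's theorem that Breuil's locally analytic socle conjecture holds for definite unitary groups in two variables. The proof uses neither patching nor the trianguline variety, and of the Taylor--Wiles hypotheses it keeps only the absolute irreducibility of the residual representation. Near a classical point, each critical weight coordinate is a product of two functions, one of which annihilates the partially classical forms. The companion forms exist because the weight coordinates form a regular sequence.
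\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a direct proof of the main theorem of Ding \cite{Ding}, which establishes Breuil's locally analytic socle conjecture for $\GL_2$ of a $p$-adic field.

\subsection*{The socle conjecture}
Let $F/F^+$ be a CM extension in which every place $v|p$ of $F^+$ splits. Choose a place of $F$ above each such $v$. Let $L_v$ be the completion there, and $q_v=p^{f_v}$ the order of its residue field. Let $G/F^+$ be a definite unitary group with $G\times_{F^+}F\cong\GL_2$, so that $G(F^+\otimes\Q_p)$ is identified with $G_p:=\prod_{v|p}\GL_2(L_v)$. We write $B_p=T_pN_p$ and $\overline B_p$ for the upper and lower triangular subgroups, and $\delta_B=\prod_v\big(\unr_v(q_v^{-1})\otimes\unr_v(q_v)\big)$ for the modulus character. Here $\unr_v(c)$ is the unramified character of $L_v^\times$ with value $c$ on uniformizers. The coefficient field $E$ is a sufficiently large finite extension of $\Q_p$, and $\Sigma_p$ is the disjoint union of the sets $\Sigma_v$ of embeddings $L_v\hookrightarrow E$.

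Fix a compact open subgroup $U^p=\prod_{v\nmid p}U_v$ of $G(\bA_{F^+}^{\infty,p})$. Let $\hS$ be the Banach space of continuous $E$-valued functions on the compact space
\[
Y:=G(F^+)\backslash G(\bA_{F^+}^{\infty})/U^p .
\]
It has commuting actions of $G_p$ and of the spherical Hecke algebra $\bT^S$ over $\co_E$ at the split places outside a finite set $S$ of bad places. Let $\rho:\Gal_F\to\GL_2(E)$ be a continuous representation corresponding to a maximal ideal $\fm_\rho$ of $\bT^S[1/p]$, and put $\hPi(\rho):=\hS[\fm_\rho]$. We assume throughout:
\begin{itemize}
\item $\hPi(\rho)$ has non-zero locally algebraic vectors, and $\overline\rho$ is absolutely irreducible;
\item for $v|p$, the representation $\rho_v:=\rho|_{\Gal_{L_v}}$ is crystalline, with distinct Hodge--Tate weights $-\lambda_{1,\sigma}<1-\lambda_{2,\sigma}$ at each $\sigma\in\Sigma_v$;
\item for $v|p$, the ratio of the two eigenvalues of $\varphi^{f_v}$ on $D_{\cris}(\rho_v)$ is not $1$ or $q_v^{\pm1}$.
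\end{itemize}
For us the Hodge--Tate weights are the jumps of the Hodge filtration, and the Sen weights are their negatives. Put $k_\sigma:=\lambda_{1,\sigma}-\lambda_{2,\sigma}+1\geq1$.

A \emph{refinement} $\alpha=(\alpha_v)_{v|p}$ is a choice of one eigenvalue of $\varphi^{f_v}$ at each $v$. The other eigenvalue is denoted by $\alpha_v'$. The \emph{critical set} $\Sigma(\alpha)\subseteq\Sigma_p$ consists of those $\sigma\in\Sigma_v$, for $v|p$, such that the line $\Fil^{1-\lambda_{2,\sigma}}D_{\dR}(\rho_v)_\sigma$ is the $\alpha_v$-eigenline. For an integral weight $\mu$, put $\chi_\mu:=\prod_\sigma(\sigma^{\mu_{1,\sigma}}\otimes\sigma^{\mu_{2,\sigma}})$. For $J\subseteq\Sigma_p$, define characters of $T_p$ by
\[
\delta_\alpha:=\chi_\lambda\prod_{v|p}\big(\unr_v(\alpha_v/q_v)\otimes\unr_v(\alpha_v')\big),\qquad
\delta_{\alpha,J}:=\delta_\alpha\prod_{\sigma\in J}(\sigma^{-k_\sigma}\otimes\sigma^{k_\sigma}).
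\]

Write $\ug=\prod_{\sigma\in\Sigma_p}\ug_\sigma$ for $\mathrm{Lie}(G_p)\otimes_{\Q_p}E$. Given a continuous character $\chi$ of $T_p$, let
\[
I(\chi)\subseteq\big(\Ind_{\overline B_p}^{G_p}\chi\big)^{\Q_p-\an}
\]
be the subrepresentation of vectors that are $\mathrm U(\ug_\sigma)$-finite for every $\sigma$ with $\wt(\chi)_{1,\sigma}-\wt(\chi)_{2,\sigma}\in\Z_{\geq0}$. For generic $\chi$, in particular for $\chi=\delta_{\alpha,J}\delta_B^{-1}$, it is the irreducible socle of the principal series (see Appendix~\ref{sec:app}).

\begin{conjecture}[Breuil \cite{Br1,Br2}]\label{conj}
The characters $\chi:T_p\to E^\times$ for which $I(\chi)$ embeds in $\hPi(\rho)^{\an}$ are exactly the $\delta_{\alpha,J}\delta_B^{-1}$, with $\alpha$ a refinement and $J\subseteq\Sigma(\alpha)$.
\end{conjecture}

The analogous statement for modular curves is due to Breuil and Emerton \cite{BE}. Bergdall \cite{Berg} derived it from the ramification of the eigencurve over weight space, and Hsu \cite{Hsu} extended his ramification criterion to Hilbert eigenvarieties for $p$ totally split. Cases with $|J|=1$ for unitary Shimura curves appear in \cite{DingSh}. Conjecture~\ref{conj} was proved by Ding \cite[Thm.~1.2 and \S4]{Ding} under the Taylor--Wiles hypotheses: $p>2$, $F/F^+$ is unramified, $G$ is quasi-split at the finite places, $U^p$ is hyperspecial at the inert places, and $\overline\rho|_{\Gal_{F(\zeta_p)}}$ is adequate. He computes tangent spaces of partially de Rham loci in the trianguline variety, deduces infinitesimal ``$R=T$'' theorems for the patched eigenvariety, and enlarges $J$ one element at a time. Under the same hypotheses, Breuil, Hellmann and Schraen \cite{BHS3} treated $\GL_n$, by combining patching with a local model of the trianguline variety and a comparison of cycles. Wu \cite{Wu} extended this to non-regular weights.

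\subsection*{Main results}
We need no assumption beyond the three listed above.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds.
\end{theorem}

Let $\cE$ be the eigenvariety of tame level $U^p$, localized at $\overline\rho$ (see \S\ref{sec:setup}). The same proof determines the companion points.

\begin{corollary}\label{cor:main}
For a continuous character $\delta:T_p\to E^\times$, the pair $(\rho,\delta)$ is a point of $\cE$ exactly when $\delta=\delta_{\alpha,J}$ for a refinement $\alpha$ and a subset $J\subseteq\Sigma(\alpha)$.
\end{corollary}

When $F^+$ has one place above $p$, these statements contain Theorem~1.2 and Corollary~1.3 of \cite{Ding}. We know of no earlier proof of them without the Taylor--Wiles hypotheses. The further results of \cite{Ding} on non-crystalline points are not discussed here.

\subsection*{Strategy of the proof}
The difficulty is to construct the companion forms, and we construct all of them from the classical point $x=(\rho,\delta_\alpha)$. Deform each $k_\sigma$ to $k_\sigma+h_\sigma$. This gives a module $M$ of overconvergent forms, finite and flat over a polydisc with coordinates $h_\sigma$, with Hecke algebra $R$. The key point is that for each $\sigma\in\Sigma(\alpha)$ there is a factorization
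\begin{equation}\label{eq:key}
h_\sigma=a_\sigma b_\sigma
\end{equation}
in the local ring of $R$ at $x$, where $b_\sigma(x)=0$ and $a_\sigma$ annihilates the forms that are classical in the direction $\sigma$. The relation expresses that a crystalline period is a horizontal section of a connection of rank two (\S\ref{sec:local}).

Now let $J\subseteq\Sigma(\alpha)$, and let $V$ be the part of the fibre of $M$ at $h=0$ that is classical outside $J$. The kernel in $V$ of the product $\theta_J=\prod_{\sigma\in J}\theta_\sigma$ of theta operators is the sum of the kernels of the $\theta_\sigma$. So it is annihilated by $\prod_{\sigma\in J}a_\sigma$. But this product cannot annihilate $V$, by \eqref{eq:key} and the regularity of the sequence $(h_\sigma)_{\sigma\in J}$. Hence $\theta_JV\neq0$, and any eigenvector in $\theta_JV$ is the required companion form.

Several ideas are borrowed. Bergdall \cite{Berg} saw that a critical period constrains the variation of the weight, and that this forces a companion. Partially classical families, and their comparison with the fibres of the weight map, come from \cite{DingSh,Ding}. Equation \eqref{eq:key} is the equation, in rank two, of the main component of the local model of \cite{BHS3}; we derive it by hand and need no geometric property of that model. The function $a_\sigma$ is a version in families of Fontaine's operator \cite{Fon}, which is also central to \cite{Pan,Jiang}. What we add is that \eqref{eq:key}, together with flatness over weight space, already suffices on the unpatched family.

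No result of \cite{Ding} is used. We quote only background that the earlier proofs also require: basic facts on families of $(\varphi,\Gamma)$-modules (\S\ref{sec:prelim}), classical local--global compatibility and the construction of eigenvarieties (\S\ref{sec:global}), and Breuil's adjunction formula (Appendix~\ref{sec:app}).

\section{Crystalline periods revisited}\label{sec:local}

\subsection{Preliminaries}\label{sec:prelim}
Let $L/\Q_p$ be finite, with residue field of order $p^f$. Let $R$ be an affinoid $E$-algebra, and $D$ a $(\varphi,\Gamma)$-module of rank $2$ over the Robba ring $\cR_R$ of $L$. Its fibre at $y\in\Spm R$ is denoted by $D_y$. We use two standard facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} (\cite[Thms.~4.4.3, 4.4.5]{KPX}.) The cohomology of $D$ is computed by a complex $P^0\to P^1\to P^2$ of finite projective $R$-modules, compatibly with base change. In particular
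\[
H^0(D_y)=\Ker\big(P^0\otimes k(y)\to P^1\otimes k(y)\big),
\]
and the locus where this is non-zero is Zariski-closed.

\item\label{P2} (\cite{Ber02,Ber08}; see \cite{Liu} and \cite[\S2]{Nak} for families.) For $n$ large, $D$ gives a projective module $D^+_{\dif,n}$ of rank $2$ over $(L(\mu_{p^n})\otimes_{\Q_p}R)[[t]]$, compatibly with base change. Fix $\sigma:L\hookrightarrow E$. Enlarge $E$ so that $\sigma$ extends to $L(\mu_{p^n})$, and let $\cD$ be the corresponding factor of $D^+_{\dif,n}$, a module over $R[[t]]$. The Lie algebra of $\Gamma$ gives an $R$-linear operator $\nabla$ on $\cD$ with $\nabla t=t(\nabla+1)$. For $n$ large there is a natural map $H^0(D)\to\cD^{\nabla=0}$.

Suppose that $D_y$ is crystalline, with Hodge--Tate weights $0<m$ at $\sigma$. Let $f_1,f_2$ be a basis of $D_{\dR}(D_y)_\sigma$ with $f_2\in\Fil^m$. Then
\begin{equation}\label{eq:dif}
\cD_y=k(y)[[t]]\,f_1\oplus k(y)[[t]]\,t^{-m}f_2,\qquad \nabla f_1=\nabla f_2=0 .
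\end{equation}
Moreover $H^0(D_y)=D_{\cris}(D_y)^{\varphi=1}\cap\Fil^0$, and this space maps to $\cD_y$ through $D_{\dR}(D_y)_\sigma$.
\end{enumerate}
In \eqref{eq:dif} one may let $n$ depend on $y$. Increasing $n$ only extends the scalars of $(\cD_y,\nabla)$, which does not affect the conclusions drawn below.

\subsection{Factorization of the weight}
Suppose given an integer $k_\sigma\geq1$ and an element $h_\sigma\in R$ for each embedding $\sigma$ of $L$.

\begin{definition}\label{def:good}
A point $y\in\Spm R$ is \emph{good} if $D_y$ is crystalline, $1$ is a simple eigenvalue of $\varphi^f$, and the Hodge--Tate weights at each $\sigma$ are $0$ and $k_\sigma+h_\sigma(y)\in\Z_{>0}$. A good point is \emph{$\sigma$-critical} if $\Fil^1D_{\dR}(D_y)_\sigma$ is the line fixed by $\varphi^f$.
\end{definition}

At a good point we have $H^0(D_y)=D_{\cris}(D_y)^{\varphi=1}$. Since $\varphi$ permutes the $f$ factors of $D_{\cris}(D_y)$ cyclically, this space is a line, and it maps isomorphically onto the line fixed by $\varphi^f$ in each $D_{\dR}(D_y)_\sigma$.

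\begin{proposition}\label{prop:factor}
Suppose that $R$ is reduced and that the good points are Zariski-dense. Let $x$ be a good, $\sigma$-critical $E$-point with $h_\sigma(x)=0$. After enlarging $E$, there are $a,b,c\in R$ such that
\[
c\,h_\sigma=ab,\qquad c(x)\neq0,\qquad b(x)=0,
\]
and such that $a(y)=0$ at every good point $y$ with $h_\sigma(y)=0$.
\end{proposition}

\begin{proof}
Write $k=k_\sigma$ and $h=h_\sigma$. It is enough to find $a,b,c$ in a ring $R'=R[1/u]$ with $u(x)\neq0$. Indeed we can then clear denominators and take $a\in uR$. We replace $u$ by such multiples as are needed.

\emph{Step 1: the period.} This is the usual continuation of crystalline periods (cf.\ \cite{Kis,Liu,KPX}). Over $R'$, we may assume that $P^0$ and $P^1$ are free and, after splitting off an invertible block, that the map $P^0\to P^1$ vanishes at $x$. Then $P^0$ has rank $\dim H^0(D_x)=1$. The map has a non-zero kernel at every good point, so it vanishes there, and hence it is zero. Therefore there is an element $\omega\in H^0(D)$ with $\omega(x)\neq0$.

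\emph{Step 2: horizontal sections.} Let $\cD$ be as in \ref{P2}, and put $\overline\cD:=(\cD/t^{k+1}\cD)\otimes_RR'$. By \eqref{eq:dif} and density, the characteristic polynomial of $\nabla$ on $\cD/t\cD$ is $X(X+k+h)$. So we may assume that $\overline\cD/t\overline\cD$ has a basis $\epsilon_1,\epsilon_2$ of eigenvectors, with eigenvalues $0$ and $-k-h$. The element $e_2:=t^k\epsilon_2$ is well defined in $\overline\cD$. The quotient $t\overline\cD/R'e_2$ has a filtration on whose graded pieces $\nabla$ acts by
\[
i\quad(1\leq i\leq k)\qquad\text{and}\qquad i-k-h\quad(1\leq i<k).
\]
None of these vanishes at $x$, so we may assume that $\nabla$ is bijective on $t\overline\cD/R'e_2$. Thus $\epsilon_1$ has a lift $e_1\in\overline\cD$ with $\nabla e_1\in R'e_2$. This defines $a\in R'$ with
\[
\nabla e_1=a\,e_2,\qquad \nabla e_2=-h\,e_2 .
\]
A horizontal element of $\overline\cD$ is congruent modulo $t$ to $b'e_1$ for some $b'$. By the same bijectivity, its difference with $b'e_1$ lies in $R'e_2$. Hence
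\begin{equation}\label{eq:horiz}
\overline\cD^{\,\nabla=0}=\{b'e_1+c'e_2\ :\ ab'=c'h\},
\end{equation}
and the same description holds in every fibre. In particular the image of $\omega$ is $be_1+ce_2$, with $ab=ch$.

\emph{Step 3: specialization.} Let $y$ be a good point with $u(y)\ne0$ and $h(y)=0$. The vector $f_1$ of \eqref{eq:dif} is horizontal and non-zero modulo $t$, so \eqref{eq:horiz} gives $a(y)=0$. Since $x$ is $\sigma$-critical, $\omega(x)$ maps to a non-zero multiple of $f_2=t^k(t^{-k}f_2)$. This vector is zero modulo $t$ and non-zero modulo $t^{k+1}$. Thus $b(x)=0$ and $c(x)\neq0$.
\end{proof}

\section{Families of automorphic forms revisited}\label{sec:global}

\subsection{Setup and notation}\label{sec:setup}
Put $\co_p:=\prod_{v|p}\co_{L_v}$, $T^0:=T(\co_p)$ and $N^0:=N(\co_p)$. Let $T^+$ be the monoid of those $s\in T_p$ with $sN^0s^{-1}\subseteq N^0$. It acts on the $N^0$-invariants of any representation of $G_p$ by
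\[
U_sf:=\delta_B(s)\sum_{n\in N^0/sN^0s^{-1}}nsf .
\]
Put $U:=U_{\diag(p,1)}$ and $\cH:=\bT^S[T^+]$. For a closed subrepresentation $V$ of $\hS^{\an}$, the $\delta$-eigenspace of $T^+$ in $V^{N^0}$ is the $\delta$-eigenspace of $T_p$ in Emerton's Jacquet module $J_{B_p}(V)$ \cite[Prop.~3.2.12]{EmJ}. To a character $\delta$ of $T_p$ we attach characters of $L_v^\times$ by
\begin{equation}\label{eq:eta}
\eta_{1,v}:=\delta_{1,v}\unr_v(q_v),\qquad \eta_{2,v}:=\delta_{2,v}\prod_{\sigma\in\Sigma_v}\sigma^{-1}.
\end{equation}
We recall the following facts.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} (\cite[Prop.~5.1]{Br2}.) The space $\hS^{\lalg}\otimes_E\overline E$ is a direct sum of representations $\pi_p\otimes L(\mu)$, on each of which $\bT^S$ acts by scalars. Here $\pi_p=\otimes_{v|p}\pi_v$ is the component at $p$ of an automorphic representation $\pi$ of $G$, and $L(\mu)$ is algebraic of highest weight $\mu$.

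\item\label{A2} (Base change and local--global compatibility \cite{Rog,Lab,CH,Car}.) Suppose that the Galois representation $\rho_\pi$ of such a summand lifts $\overline\rho$. Then $\rho_{\pi,v}$ is de Rham, with Hodge--Tate weights $-\mu_{1,\sigma}<1-\mu_{2,\sigma}$. Let $\beta,\beta'\in\overline E^\times$ with $\beta/\beta'\notin\{1,q_v^{\pm1}\}$. Then $\rho_{\pi,v}$ is crystalline with $\varphi^{f_v}$-eigenvalues $\beta,\beta'$ if and only if $\unr_v(\beta/q_v)\otimes\unr_v(\beta')$ occurs in the unnormalized Jacquet module of $\pi_v$. In that case $\pi_v$ is an irreducible unramified principal series, and its Jacquet module is semisimple.

\item\label{A3} (Cf.\ \cite[\S3.4]{CHT}.) Let $\bT$ be the profinite completion of $\bT^S$ given by its action on forms of finite level with values in the rings $\co_E/p^n$. It acts on the unit ball of $\hS$ with continuous orbit maps. Its local direct factor $\bT_{\overline\rho}$ carries a continuous representation $\Gal_F\to\GL_2(\bT_{\overline\rho})$ that interpolates the $\rho_\pi$.

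\item\label{A4} (\cite[\S2.3]{EmI}, \cite{CheU}; see also \cite[\S7]{Br2}, \cite[\S3.1]{BHS2}.) The systems of eigenvalues of $\bT_{\overline\rho}\times T_p$ in $J_{B_p}(\hS_{\overline\rho}^{\an})$ are the points $(r,\delta)$ of a reduced rigid space $\cE$. It is closed in the product of $(\Spf\bT_{\overline\rho})^{\rig}$ and the space of characters of $T_p$. The classical crystalline points are Zariski-dense in $\cE$. At such a point each $r_v$ is crystalline, say with weights $-\mu_{1,\sigma}<1-\mu_{2,\sigma}$, and $\delta=\chi_\mu\prod_v(\unr_v(\beta_v/q_v)\otimes\unr_v(\beta_v'))$ for an ordering $\beta_v,\beta_v'$ of the eigenvalues of $\varphi^{f_v}$.
\end{enumerate}
Fact \ref{A4} plays no role in the construction of companion forms. It serves only to exclude other characters.

Let $X_\sigma\in\ug_\sigma$ be the element $\smat0010$, and let $\fn\subset\ug$ be the upper nilpotent subalgebra.

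\begin{lemma}\label{lem:theta}
Let $f\in(\hS^{\an})^{N^0}$ be a vector on which $T^0$ acts by $\chi_\mu$. Suppose that $j:=\mu_{1,\sigma}-\mu_{2,\sigma}+1\geq1$. Then $X_\sigma^jf$ is fixed by $N^0$, and
\[
U_sX_\sigma^jf=\sigma(s_2/s_1)^j\,X_\sigma^jU_sf\qquad\text{for } s=\diag(s_1,s_2)\in T^+ .
\]
\end{lemma}

\begin{proof}
View the Verma module of highest weight $\mu$ as a quotient of $\mathrm U(\ug)$, with the adjoint action of $B_p$. The image of $X_\sigma^j$ is killed by $\fn$, and is therefore fixed by $N_p$. For $n\in N_p$ and $s\in T_p$, the vector $nsf$ has weight $\mu$ and is killed by $\fn$. Hence
$nsX_\sigma^jf=\mathrm{Ad}(ns)(X_\sigma^j)\,nsf=\sigma(s_2/s_1)^jX_\sigma^j\,nsf$.
Both assertions follow.
\end{proof}

\subsection{Partially classical families}
Fix a refinement $\alpha$. We use the overconvergent forms of Buzzard and Chenevier \cite{Buz,Che04}, written as functions on $Y$. Let
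\[
A:=E\langle p^{-\ell}h_\sigma:\sigma\in\Sigma_p\rangle
\]
with $\ell$ large. \emph{Shrinking} will mean increasing $\ell$. Define $\kappa=\kappa_1\otimes\kappa_2:T^0\to A^\times$ by
\[
\kappa(\diag(u_1,u_2)):=\chi_\lambda(\diag(u_1,u_2))\exp\Big(-\sum_\sigma h_\sigma\log\sigma(u_2)\Big).
\]
Put $\xi:=\kappa_1\kappa_2^{-1}$, so that $\xi(u)=\prod_\sigma\sigma(u)^{k_\sigma-1}\exp(h_\sigma\log\sigma(u))$. If the integer $m$ is sufficiently divisible, then every $w\in(m\Z)^{\Sigma_p}$ defines a point $h=w$ of $\Spm A$. There $\kappa$ is algebraic, of weight $\lambda(w):=(\lambda_{1,\sigma},\lambda_{2,\sigma}-w_\sigma)_\sigma$.

For a quotient $A'$ of $A$, we regard $A'\langle z\rangle:=A'\langle z_\sigma:\sigma\in\Sigma_p\rangle$ as a ring of functions of $z\in\co_p$, via $z_\sigma=\sigma(z)$. Let $\cF(A')$ be the module of functions $f:Y\to A'$ such that, for all $g\in Y$,
\begin{itemize}
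\item $f(gsn)=\kappa(s)f(g)$ for $s\in T^0$ and $n\in N^0$;
\item the function $f_g(z):=f\big(g\smat10{pz}1\big)$ lies in $A'\langle z\rangle$.
\end{itemize}
Let $K\subset\GL_2(\co_p)$ be the group of matrices that are upper triangular modulo $p$. For $\gamma=(\gamma_{ij})\in K$, and for $s=\diag(\varpi,1)$ with $\varpi\in\co_p$ dividing $p$, multiplying out the matrices gives
\begin{align}
f_{g\gamma}(z)&=\kappa_2(\det\gamma)\,\xi(\gamma_{11}+p\gamma_{12}z)\,
f_g\Big(\frac{p^{-1}\gamma_{21}+\gamma_{22}z}{\gamma_{11}+p\gamma_{12}z}\Big),\label{eq:K}\\
(U_sf)_g(z)&=\delta_B(s)\sum_{u\in\co_p/\varpi}\xi(1-puz)\,
f_{g\smat{\varpi}u01}\Big(\frac{\varpi z}{1-puz}\Big).\label{eq:U}
\end{align}
Formula \eqref{eq:K} defines an action of $K$ on $A'\langle z\rangle$. The group $K$ has finitely many orbits $g_iK$ in $Y$, with finite stabilizers $\Gamma_i$. So $f\mapsto(f_{g_i})_i$ is an isomorphism
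\begin{equation}\label{eq:sum}
\cF(A')\xrightarrow{\ \sim\ }\bigoplus_iA'\langle z\rangle^{\Gamma_i}.
\end{equation}
Averaging over the $\Gamma_i$ shows that $\cF(A)$ is a direct summand of an orthonormalizable Banach $A$-module, and that $\cF(A')=\cF(A)\otimes_AA'$. By \eqref{eq:U}, the algebra $\cH$ acts on $\cF(A)$, and $U$ is compact.

Let $x$ be the system of eigenvalues $(\fm_\rho,\delta_\alpha)$ of $\cH$. After shrinking, there is an idempotent $e$, in the closure of the image of $A\otimes\cH$ in the continuous endomorphisms of $\cF(A)$, with the following properties. The module $M:=e\cF(A)$ is finite projective over $A$, the operator $U$ is invertible on it, and its fibre at $h=0$ is the generalized $x$-eigenspace in the fibre of $\cF(A)$. This is the usual local construction of eigenvarieties. One applies Riesz theory to $U$ \cite[\S\S3--5]{Buz}, and then splits the resulting finite $A$-algebra of Hecke operators according to its points above $h=0$, by Hensel's lemma.

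Let $R$ be the image of $A\otimes\cH$ in $\End_A(M)$. It is finite over $A$, and has no point other than $x$ above $h=0$. Consequently an element of $R$ that does not vanish at $x$ becomes a unit after shrinking.

For $I\subseteq\Sigma_p$, put $A_I:=A/(h_\sigma)_{\sigma\in I}$. If $A'$ is a quotient of $A_I$, let $A'\langle z\rangle_I$ be the module of series that have degree $<k_\sigma$ in $z_\sigma$ for each $\sigma\in I$. For such $\sigma$, the $\sigma$-factor of $\xi$ over $A'$ is $\sigma^{k_\sigma-1}$. Hence $A'\langle z\rangle_I$ is preserved by the operations in \eqref{eq:K} and \eqref{eq:U}. Therefore
\begin{equation}\label{eq:sumI}
\cF_I(A'):=\{f\in\cF(A'):f_g\in A'\langle z\rangle_I\text{ for all }g\}\cong\bigoplus_i\big(A'\langle z\rangle_I\big)^{\Gamma_i}
\end{equation}
is a closed submodule stable under $\cH$, and so under $e$. Put
\[
M_I:=e\cF_I(A_I),\qquad M_I(w):=e\cF_I(k(w))\quad\text{for }w\in\Spm A_I .
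\]
For an $E$-point $w$, the elements of $\cF(k(w))$ are vectors of $(\hS^{\an})^{N^0}$, and $X_\sigma$ acts on their series $f_g$ as $p^{-1}\partial/\partial z_\sigma$. We put $\theta_\sigma:=X_\sigma^{k_\sigma}$ and $\theta_J:=\prod_{\sigma\in J}\theta_\sigma$. Thus $\theta_\sigma$ kills $M_I(0)$ for $\sigma\in I$.

\begin{lemma}\label{lem:MI}
Let $I\subseteq\Sigma_p$ and $J:=\Sigma_p\setminus I$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $M_I$ is an $R$-module. It is finite projective over $A_I$, with fibres $M_I(w)$.
\item $M_I(0)\neq0$.
\item The kernel of $\theta_J$ on $M_I(0)$ is $\sum_{\sigma\in J}M_{I\cup\{\sigma\}}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $M_I$ is an $\cH$-stable submodule of $M\otimes_AA_I$, so it is a finite $R$-module. By \eqref{eq:sumI}, $\cF_I(A_I)$ is flat over $A_I$, with fibres $\cF_I(k(w))$. Now pass to the direct summand cut out by $e$.

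(2) By \ref{A1} and \ref{A2}, the space $\hPi(\rho)\otimes_E\overline E$ contains some $\pi_p\otimes L(\lambda)$, where $\pi_p$ has an Iwahori-fixed eigenvector for $T^+$ with character $\delta_\alpha\chi_\lambda^{-1}$. Its tensor product with a highest weight vector of $L(\lambda)$ is a non-zero element of $M_{\Sigma_p}(0)\otimes_E\overline E$. Finally $M_{\Sigma_p}(0)\subseteq M_I(0)$.

(3) A series is killed by $\prod_{\sigma\in J}(\partial/\partial z_\sigma)^{k_\sigma}$ exactly when each of its monomials has degree $<k_\sigma$ in $z_\sigma$ for some $\sigma\in J$. So the kernel of this operator on $E\langle z\rangle_I$ is $\sum_{\sigma\in J}E\langle z\rangle_{I\cup\{\sigma\}}$, and each summand is $K$-stable. Average over the $\Gamma_i$ and apply $e$.
\end{proof}

\subsection{Density of classical points}
Every $s\in T^+$ divides a power of $\diag(p,1)$ in $T^+$. So $s\mapsto U_s$ extends to a continuous character $\delta_R:T_p\to R^\times$, equal to $\kappa$ on $T^0$. Let $\eta_{1,v},\eta_{2,v}$ be attached to $\delta_R$ by \eqref{eq:eta}.

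The ring $R$ also carries a Galois representation. Indeed $\bT$ acts, with continuous orbit maps, on the space $\hS\mathbin{\widehat\otimes}_EA$ of continuous functions $Y\to A$. Since $M$ is finite projective over the domain $A$, evaluation at suitable points of $Y$ embeds it in some $A^n$, necessarily as a closed submodule. Hence $M$ is closed in $\hS\mathbin{\widehat\otimes}_EA$ and has the induced topology. It follows that $\bT^S\to R$ extends continuously to $\bT$. The idempotent of $\bT_{\overline\rho}$ has value $1$ at $x$, so after shrinking this map factors through $\bT_{\overline\rho}$. By \ref{A3} we obtain $\rho_R:\Gal_F\to\GL_2(R)$. Put
\[
D_v:=D_{\rig}(\rho_R|_{\Gal_{L_v}})\otimes\cR_R(\eta_{1,v}^{-1}).
\]
Call a point of $\Spm R$ \emph{good} if it is good for every $D_v$, in the sense of Definition~\ref{def:good}. The point $x$ is good, and it is $\sigma$-critical exactly when $\sigma\in\Sigma(\alpha)$.

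The next proposition combines the small slope criterion with Chenevier's argument for reducedness \cite[Prop.~3.9]{Che05}.

\begin{proposition}\label{prop:dense}
After shrinking, the following holds for every $I\subseteq\Sigma_p$. If an element of $R$ vanishes at all good points above $\Spm A_I$, then it annihilates $M_I$. In particular $R$ is reduced, and the good points are Zariski-dense in $\Spm R$.
\end{proposition}

\begin{proof}
Let $Z_I$ be the set of $w$ with $w_\sigma=0$ for $\sigma\in I$ and $w_\sigma\in m\Z_{>0}$ for $\sigma\notin I$, where $m>0$ is sufficiently divisible. It is Zariski-dense in the reduced space $\Spm A_I$. By Lemma~\ref{lem:MI}(1), it suffices to show that for $w\in Z_I$ the space $M_I(w)\otimes_E\overline E$ is spanned by eigenvectors belonging to good points. The last assertion is the case $I=\emptyset$, since $R$ acts faithfully on $M$.

\emph{Genericity.} Let $\varpi_v$ be a uniformizer of $L_v$, and put
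\[
u_v:=(\eta_{1,v}\eta_{2,v}^{-1})(\varpi_v)\prod_{\sigma\in\Sigma_v}\sigma(\varpi_v)^{-k_\sigma}\in R^\times .
\]
Since $u_v(x)=\alpha_v/\alpha_v'$, we can shrink so that $u_v$ omits the values $1$ and $q_v^{\pm1}$. At a point $y$ above $w\in Z_I$, we can write $\delta_R(y)=\chi_{\lambda(w)}\prod_v(\unr_v(\beta_v/q_v)\otimes\unr_v(\beta_v'))$, and then
\[
\beta_v/\beta_v'=u_v(y)\prod_{\sigma\in\Sigma_v}\sigma(\varpi_v)^{-w_\sigma}.
\]
This is not $1$ or $q_v^{\pm1}$. If $\Sigma_v\subseteq I$, that is clear. Otherwise it holds for large $m$, because the valuation of the unit $u_v$ is bounded on $\Spm R$.

\emph{Classicality.} The $p$-adic valuation of the unit $U$ is at most some constant $C$ on $\Spm R$. Let $\sigma\notin I$. By Lemma~\ref{lem:theta}, $X_\sigma^{k_\sigma+w_\sigma}M_I(w)$ is a finite-dimensional $U$-stable subspace of $\hS^{N^0}$, on which the eigenvalues of $U$ have valuation at most $C-m$. But $p^{[F^+:\Q]}U$ has norm at most $1$ on $\hS^{N^0}$. So this subspace is zero once $m>C+[F^+:\Q]$. For $\sigma\in I$ it is zero by definition. Each non-zero vector of $M_I(w)$ therefore generates a copy of $L(\lambda(w))$ under $\mathrm U(\ug)$, and so is locally algebraic.

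\emph{Semisimplicity.} The kernel of the map from $\pi_p^{N^0}$ to the Jacquet module $(\pi_p)_{N_p}$ is $U$-power torsion. So \ref{A1} gives an $\cH$-equivariant embedding of $M_I(w)\otimes_E\overline E$ in a direct sum of spaces $(\pi_p)_{N_p}\otimes\chi_{\lambda(w)}$. Discard the summands onto which it projects to zero. Each remaining summand contains the system of eigenvalues of a point above $w$. By genericity and \ref{A2}, that summand is semisimple and every such point is good.
\end{proof}

\begin{corollary}\label{cor:key}
Let $R_x$ be the localization of $R$ at $x$. After enlarging $E$, for each $\sigma\in\Sigma(\alpha)$ there are $a_\sigma\in R$ and $b_\sigma$ in the maximal ideal of $R_x$ such that
\[
h_\sigma=a_\sigma b_\sigma\ \text{ in }R_x,\qquad\text{and}\qquad a_\sigma M_I=0\ \text{ whenever }\sigma\in I .
\]
\end{corollary}

\begin{proof}
Let $\sigma\in\Sigma_v$. By Proposition~\ref{prop:dense}, we can apply Proposition~\ref{prop:factor} to $D_v$. Take $a_\sigma=a$ and $b_\sigma=b/c$. If $\sigma\in I$, then $a_\sigma$ vanishes at all good points above $\Spm A_I$. So it annihilates $M_I$, again by Proposition~\ref{prop:dense}.
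\end{proof}

\section{Companion points and the locally analytic socle}

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} together amount to the following statement.

\begin{theorem}\label{thm:equiv}
For a continuous character $\delta:T_p\to E^\times$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I(\delta\delta_B^{-1})$ embeds in $\hPi(\rho)^{\an}$;
\item $(\rho,\delta)$ is a point of $\cE$;
\item $\delta=\delta_{\alpha,J}$ for a refinement $\alpha$ and a subset $J\subseteq\Sigma(\alpha)$.
\end{enumerate}
\end{theorem}

\subsection{The necessary condition}
The implication (a)$\Rightarrow$(b) follows from Lemma~\ref{lem:vector}. The implication (b)$\Rightarrow$(c) is a well-known consequence of \cite{KPX,Liu}, and we recall the argument.

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(c)}]
Fix $v|p$. Consider the following conditions on a point $(r,\delta)$ of $\cE$, with $\eta_{i,v}$ as in \eqref{eq:eta}:
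\begin{enumerate}[label=(\roman*)]
\item there is a non-zero morphism $\cR(\eta_{1,v})\to D_{\rig}(r_v)$;
\item $\wt(\eta_{1,v})_\sigma$ is a Sen weight of $r_v$ at each $\sigma\in\Sigma_v$;
\item $\eta_{1,v}\eta_{2,v}$ corresponds to $\det r_v$ by local class field theory.
\end{enumerate}
They are Zariski-closed, by \ref{P1} and \ref{P2}, and they hold at the classical crystalline points. By \ref{A4} they hold at $(\rho,\delta)$.

The morphism in (i) is injective and $\rho_v$ is crystalline. So $\cR(\eta_{1,v})$ is crystalline, that is, $\eta_{1,v}=\unr_v(\alpha_v)\prod_{\sigma\in\Sigma_v}\sigma^{n_\sigma}$ for some $\alpha_v\in E^\times$ and integers $n_\sigma$. Applying $D_{\cris}$, we see that $\alpha_v$ is an eigenvalue of $\varphi^{f_v}$ whose eigenline at $\sigma$ lies in $\Fil^{-n_\sigma}$. As $v$ varies, this defines a refinement $\alpha$. By (ii), $n_\sigma$ is $\lambda_{1,\sigma}$ or $\lambda_{2,\sigma}-1$. Let $J$ be the set of $\sigma$ for which the second case occurs. Then $J\subseteq\Sigma(\alpha)$, and $\delta$ has the same first component as $\delta_{\alpha,J}$. By (iii), the second components agree too.
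\end{proof}

\subsection{Existence of companion forms}
We need a standard property of regular sequences.

\begin{lemma}\label{lem:reg}
Let $N\neq0$ be a finite module over a noetherian local ring with maximal ideal $\fm$. Let $h_1,\dots,h_r$ be an $N$-regular sequence, and suppose that $h_i=a_ib_i$ with $b_i\in\fm$. Then $a_1\cdots a_r$ does not annihilate $N/(h_1,\dots,h_r)N$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $N':=N/(h_1,\dots,h_{r-1})N$. Since $h_r$ is injective on $N'$, so are $a_r$ and $b_r$. Hence multiplication by $a_r$ embeds $N'/b_rN'$ in $N'/h_rN'$. Moreover $h_1,\dots,h_{r-1},b_r$ is an $N$-regular sequence in $\fm$, and so is its permutation $b_r,h_1,\dots,h_{r-1}$. By Nakayama's lemma $N/b_rN\neq0$. The induction hypothesis for this module says that $a_1\cdots a_{r-1}$ does not annihilate $N'/b_rN'$, which proves the lemma.
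\end{proof}

\begin{theorem}\label{thm:companion}
Let $\alpha$ be a refinement and $J\subseteq\Sigma(\alpha)$. There is a non-zero vector $f\in(\hPi(\rho)^{\an})^{N^0}$ on which $T^+$ acts by $\delta_{\alpha,J}$, and such that $\theta_\sigma f=0$ for all $\sigma\notin J$.
\end{theorem}

\begin{proof}
The conditions on $f$ are $E$-linear, so we may enlarge $E$ and use Corollary~\ref{cor:key}. Put $I:=\Sigma_p\setminus J$ and $a_J:=\prod_{\sigma\in J}a_\sigma$.

Since $x$ is the only point above $h=0$, the module $N:=M_I\otimes_RR_x$ is the localization of $M_I$ at the origin of $\Spm A_I$. By Lemma~\ref{lem:MI}(1) and (2), the sequence $(h_\sigma)_{\sigma\in J}$ is $N$-regular, with quotient $M_I(0)\neq0$. Lemma~\ref{lem:reg} gives
\[
a_JM_I(0)\neq0 .
\]
On the other hand, $a_J$ annihilates $M_{I\cup\{\sigma\}}(0)$ for every $\sigma\in J$. By Lemma~\ref{lem:MI}(3), it annihilates the kernel of $\theta_J$ on $M_I(0)$. Therefore
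\[
\theta_JM_I(0)\neq0 .
\]

By Lemma~\ref{lem:theta}, the finite-dimensional space $\theta_JM_I(0)$ lies in $(\hS^{\an})^{N^0}$ and is stable under $\cH$. The only system of eigenvalues that occurs in it is $(\fm_\rho,\delta_{\alpha,J})$. It is killed by $\theta_\sigma$ for $\sigma\in I$, because $M_I(0)$ is. Take for $f$ any $\cH$-eigenvector in this space.
\end{proof}

Theorem~\ref{thm:companion} and Proposition~\ref{prop:adj} give (c)$\Rightarrow$(a). This completes the proof of Theorem~\ref{thm:equiv}.

\appendix
\section{Principal series and adjunction}\label{sec:app}

We record how to pass between eigenvectors and subrepresentations.

\begin{lemma}\label{lem:vector}
For every continuous character $\chi$ of $T_p$, the space $I(\chi)^{N^0}$ contains a non-zero vector on which $T^+$ acts by $\chi\delta_B$.
\end{lemma}

\begin{proof}
Identify the vectors of the principal series supported in $\overline B_pN^0$ with the locally analytic functions on $N^0\cong\co_p$. Let $\phi$ be the constant function $1$ on $N^0$. If $j=\wt(\chi)_{1,\sigma}-\wt(\chi)_{2,\sigma}$ is a non-negative integer, then $\ug_\sigma$ preserves the polynomials in $z_\sigma$ of degree at most $j$. So $\phi\in I(\chi)^{N^0}$. For $s\in T^+$, the vector $s\phi$ is $\chi(s)$ times the characteristic function of $sN^0s^{-1}$. Hence $U_s\phi=\chi(s)\delta_B(s)\phi$.
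\end{proof}

In the introduction of \cite{Ding}, $I(\chi)$ denotes the socle of the principal series, for $\chi$ very regular. For such $\chi$ the two definitions differ only in that a reducible smooth principal series may be replaced by its Steinberg subrepresentation. The resulting socle still contains $\phi$, so Theorem~\ref{thm:equiv} holds with that definition as well.

We use the following case of Breuil's adjunction formula \cite[Thm.~4.3]{Br2}. The list of constituents comes from \cite{OS} and \cite[Thm.~4.1]{Br1}; see \cite[\S5.1]{BHS3} for the case of several places. Let $V$ be a closed subrepresentation of the locally analytic vectors of an admissible Banach representation of $G_p$. Then
\begin{equation}\label{eq:adj}
J_{B_p}(V)[T_p=\delta_{\alpha,J}]\cong\Hom_{G_p}(\mathcal P_{\alpha,J},V),
\end{equation}
where $\mathcal P_{\alpha,J}$ is obtained from a dual Verma module by the Orlik--Strauch functor. It is admissible of finite length, and its irreducible constituents are the $I(\delta_{\alpha,J'}\delta_B^{-1})$ with $J\subseteq J'\subseteq\Sigma_p$.

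\begin{proposition}\label{prop:adj}
Let $J\subseteq\Sigma_p$. Suppose that $f\in(\hPi(\rho)^{\an})^{N^0}$ is non-zero, that $T^+$ acts on it by $\delta_{\alpha,J}$, and that $\theta_\sigma f=0$ for $\sigma\notin J$. Then $I(\delta_{\alpha,J}\delta_B^{-1})$ embeds in $\hPi(\rho)^{\an}$.
\end{proposition}

\begin{proof}
For $\sigma\notin J$, the module $\mathrm U(\ug_\sigma)f$ is the irreducible algebraic representation of highest weight $(\lambda_{1,\sigma},\lambda_{2,\sigma})$. Its annihilator in $\mathrm U(\ug_\sigma)$ is an ideal of finite codimension, stable under the adjoint action of $G_p$. The vectors of $\hPi(\rho)^{\an}$ killed by all these ideals form a closed subrepresentation $V$, which contains $f$.

By \eqref{eq:adj} there is a non-zero map $\mathcal P_{\alpha,J}\to V$. An irreducible subrepresentation of its image is isomorphic to $I(\delta_{\alpha,J'}\delta_B^{-1})$ for some $J'\supseteq J$. By Lemma~\ref{lem:vector}, it contains a non-zero vector of weight $\wt(\delta_{\alpha,J'})$ that is killed by $\fn$. For $\sigma\notin J$ this vector is $\mathrm U(\ug_\sigma)$-finite. So its weight is dominant at $\sigma$, which means that $\sigma\notin J'$. Thus $J'=J$.
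\end{proof}

\end{document}
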